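\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{A short proof of enhanced dissipation for stochastic\\ Navier-Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Two theorems of D. Luo state that transport noise on high Fourier modes enhances dissipation in the 2D Navier-Stokes equations, and makes blow-up unlikely in the 3D equations in vorticity form. Both are deduced here from one supermartingale, built from the sum of the energy and its low-mode part. No limit equation is used, and an elementary one-sided bound replaces the asymptotics of the Stratonovich-It\^o corrector. In 3D, the bound on the blow-up probability improves from a negative power of the noise frequency $N$ to $e^{-cN^3}$.
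\end{abstract}

\section{Introduction}

An incompressible drift $v$ contributes nothing to the $L^2$-balance of the equation
  $$\partial_t\phi + v\cdot \nabla \phi = \nu\Delta \phi,$$
yet it can make $\phi$ decay much faster, by moving energy to high frequencies where diffusion is strong. The steady flows with this property were characterized by Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}, and the same mechanism prevents singularities in several nonlinear equations, see e.g. \cite{IXZ}.

For drifts that are white in time, Galeati \cite{Galeati} found that transport equations converge to a heat equation when the noise is spread over more and more Fourier modes. Flandoli and Luo \cite{FL} used this scaling limit to control the vorticity in the 3D Navier-Stokes equations. Flandoli, Galeati and Luo \cite{FGL} made the limit quantitative by means of mild formulations and deduced enhanced dissipation for scalars. Building on these works, Luo \cite{Luo} studied the velocity equation on $\T^2$,
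  \begin{equation}\label{2D}
  \d u + \Pi(u\cdot \nabla u)\,\d t = \nu \Delta u\,\d t + \Pi(\circ\, \d W_t \cdot\nabla u),
  \end{equation}
and the vorticity equation on $\T^3$,
  \begin{equation}\label{3D}
  \d \xi + (u\cdot \nabla\xi - \xi\cdot \nabla u)\,\d t = \Delta \xi\,\d t + \Pi(\circ\,\d W_t\cdot \nabla \xi), \qquad \xi=\nabla\times u.
  \end{equation}
Here $\Pi$ is the Leray projection, and the noise $W$ has intensity $\kappa$ and frequencies between $N$ and $2N$. The main results of \cite{Luo}, Theorems 2.3 and 2.4 there, give exponential decay at any prescribed rate for \eqref{2D} and a bound on the blow-up probability for \eqref{3D}. Our purpose is to prove both by a single short argument.

The proofs in \cite{Luo} first show that the Stratonovich-It\^o corrector $S$, which is nonlocal because of $\Pi$, converges with a rate to $\frac14\kappa\Delta$ in 2D and to $\frac35\kappa\Delta$ in 3D. They then estimate stochastic convolutions. The 2D proof ends with an iteration over unit time intervals and the Borel-Cantelli lemma. The 3D proof ends with a comparison between a truncated equation and its deterministic limit, followed by the small data theory.

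We need none of these steps. Let $X$ stand for $u$ or $\xi$, let $P$ be the projection onto a fixed finite set of low modes, and put
  $$E=\|X\|_{L^2}^2,\qquad F=\|PX\|_{L^2}^2.$$
We call $E$ the energy in both dimensions. Viscosity damps $E-F$ at a high rate. The noise leaves $E$ unchanged and damps $F$ at a rate of order $\kappa$, while returning only $O(\kappa N^{-d})E$ to the low modes per unit time. Hence $E+F$, which is comparable to $E$, has a strongly negative drift as long as $E$ stays bounded. Its martingale part is so small that the drift remains negative for $(E+F)^q$ with $q$ of order $N^d$. Both theorems then follow from the maximal inequality for supermartingales. The only estimate needed on the corrector is $\<Sv,v\>\le -c\kappa\|v\|_{L^2}^2$. This is easy, because $-\<Sv,v\>$ is a sum of squares and most of them can be discarded.

Several ingredients come from earlier work. The splitting into low and high modes is central in \cite{CKRZ}, and adding an auxiliary term to the energy is the usual device of hypocoercivity \cite{Villani}. The gain of a small factor from the orthogonality of the noise modes goes back to \cite{Galeati}, and the corrector was computed in Fourier variables in \cite{FL, Luo}. The closest approach is that of Luo, Tang and Zhao \cite{LTZ}, who also avoid the scaling limit by applying It\^o's formula to the energies of Fourier modes. They analyze the closed linear system satisfied by the mean spectrum of a passive scalar; there is no such system for \eqref{2D} or \eqref{3D}. Negative Sobolev norms play a role similar to that of $F$ in \cite{CM, CZDG}, and in the work of Hofmanov\'a, Pappalettera, Zhu and Zhu \cite{HPZZ} on total dissipation, which covers Navier-Stokes equations.

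Our argument also shows that the blow-up probability is exponentially small in $N^3$. Exponential smallness was anticipated for a related class of equations in \cite{GL}. The argument does not identify the eddy viscosities $\frac14\kappa$ and $\frac35\kappa$, which do not appear in the two theorems. It relies on the noise preserving the norm that controls blow-up, so it does not cover the 3D velocity equation or the transport-stretching noise treated recently in \cite{Agresti} and \cite{ABL}, respectively.

The notation is fixed below, and the theorems are stated in Section \ref{sec-main}. Section \ref{sec-prep} contains two lemmas and the supermartingale estimate, from which the theorems are read off in Sections \ref{sec-2D} and \ref{sec-3D}.

\subsection{Functional setting and noise}

The setting is that of \cite{Luo}. Let $d\in\{2,3\}$, $\T^d=\R^d/\Z^d$, $\Z^d_0=\Z^d\setminus\{0\}$ and $e_k(x)=e^{2\pi{\rm i}k\cdot x}$. We write $\<f,g\>=\int_{\T^d} f\cdot\bar g\,\d x$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Let $H$ be the space of real, divergence free $L^2$ vector fields with zero mean, $H_{\mathbb C}$ its complexification, $V=H\cap H^1$, and $V'$ the dual of $V$. The projection $\Pi$ multiplies the $l$-th Fourier coefficient by the matrix $\Pi_l=I-l\otimes l/|l|^2$.

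For $k\in\Z^d_0$, choose an orthonormal basis $a_{k,1},\ldots,a_{k,d-1}$ of $k^\perp\subset\R^d$, with $a_{-k,i}=a_{k,i}$. The fields $\sigma_{k,i}=a_{k,i}e_k$ form an orthonormal basis of $H_{\mathbb C}$. The noise is
  $$W(t,x)=\sqrt{C_d\kappa}\,\sum_{k,i}\theta_k\,\sigma_{k,i}(x)\,W^{k,i}_t,\qquad C_d=\frac d{d-1}\in(1,2],$$
where $\kappa>0$ and the complex Brownian motions $W^{k,i}$ satisfy
  \begin{equation}\label{cov}
  \overline{W^{k,i}}=W^{-k,i},\qquad \big[W^{k,i},W^{l,j}\big]_t=2t\,\delta_{k,-l}\,\delta_{i,j}.
  \end{equation}
Throughout the paper $\theta=\theta^N$ for an integer $N\ge1$, where
  $$\theta^N_k=\Lambda_N^{-1}\,|k|^{-\gamma}\,{\bf 1}_{\{N\le|k|\le2N\}}$$
and $\Lambda_N>0$ is determined by $\sum_k\theta_k^2=1$. The exponent $\gamma>0$ is fixed, and constants may depend on it.

For $v=\sum_l v_le_l\in V$, set
  \begin{equation}\label{A}
  A_{k,i}v=\Pi(\sigma_{k,i}\cdot\nabla v)=2\pi{\rm i}\sum_{l\ne-k}(a_{k,i}\cdot l)\,(\Pi_{k+l}v_l)\,e_{k+l}.
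  \end{equation}
We have $\overline{A_{k,i}v}=A_{-k,i}v$. Integration by parts gives $A_{k,i}^*=-A_{-k,i}$ and $\<A_{k,i}v,v\>=0$. The corrector is the operator
  $$S=C_d\kappa\sum_{k,i}\theta_k^2\,A_{k,i}A_{-k,i}:V\to V'.$$
Since $A_{k,i}$ shifts frequencies by $k$, the operator $S$ preserves each frequency. Moreover,
  \begin{equation}\label{squares}
  -\<Sv,v\>=C_d\kappa\sum_{k,i}\theta_k^2\,\|A_{k,i}v\|^2,\qquad v\in V.
  \end{equation}

\section{Main results}\label{sec-main}

In It\^o form, both \eqref{2D} and \eqref{3D} read
  \begin{equation}\label{eq}
  \d X=\big(\nu\Delta X+SX-b(X)\big)\,\d t+\sqrt{C_d\kappa}\,\sum_{k,i}\theta_k\,A_{k,i}X\,\d W^{k,i}_t.
  \end{equation}
If $d=2$, then $b(v)=\Pi(v\cdot\nabla v)$. If $d=3$, then $\nu=1$ and $b(v)=u\cdot\nabla v-v\cdot\nabla u$, where $u\in V$ is determined by $\nabla\times u=v$, so that $2\pi\|u\|\le\|\nabla u\|=\|v\|$.

The theorems presuppose the standard well-posedness of \eqref{eq}, which we use in the following form. For $X_0\in H$ there is a pathwise unique maximal solution, with lifetime $\tau$ and paths in $C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$, and
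  \begin{equation}\label{alternative}
  \sup_{t<\tau}\|X_t\|=\infty\quad\mbox{a.s. on }\{\tau<\infty\}.
  \end{equation}
For $d=2$ one has $\tau=\infty$, see \cite{BCF, MR}. For $d=3$, \cite[Theorem 1.3]{FL} solves the equation up to the time at which $\|X\|_{H^{-\delta}}$ reaches $R$, for fixed $\delta\in(0,1/2)$ and any $R$, and one lets $R\to\infty$.

In both dimensions $\|b(v)\|_{V'}\le C\|v\|\,\|\nabla v\|$, so the drift in \eqref{eq} lies in $L^2_{\rm loc}([0,\tau);V')$. After localization, these are the conditions under which $\|X\|^2$ obeys the usual It\^o formula \cite[Theorem 4.2.5]{PR}. The martingale term vanishes, and by \eqref{cov} and \eqref{squares} the quadratic variation cancels $2\<SX,X\>$. Thus
  \begin{equation}\label{balance}
  \frac{\d}{\d t}\|X\|^2=-2\nu\|\nabla X\|^2-2\<b(X),X\>,\qquad t<\tau.
  \end{equation}

\subsection{Stochastic 2D Navier-Stokes equations}

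For $d=2$ we have $\<b(u),u\>=0$, so $\|u_t\|$ is nonincreasing. The following statement is \cite[Theorem 2.3]{Luo}, supplemented with a range of admissible parameters and an explicit moment bound.

\begin{theorem}[Enhanced dissipation]\label{thm-2D}
Given $\nu,\lambda,L>0$, there is a constant $K=K(\nu,\lambda,L)$ for which the following holds. Let $p\ge1$, $\kappa\ge K$ and $N^2\ge K\max\{\kappa,p\}$. If $u_0\in H$ and $\|u_0\|\le L$, then the solution of \eqref{2D} almost surely satisfies
  $$\|u_t\|\le C e^{-\lambda t}\|u_0\|\quad\mbox{for all }t\ge0,$$
where $C>0$ is a random variable with $\E\, C^p\le2^{1+p/2}$.
\end{theorem}

\subsection{Stochastic 3D Navier-Stokes equations in vorticity form}

For $d=3$, the inequalities of Ladyzhenskaya and Young give an absolute constant $C_*$ such that
  $$-2\<b(\xi),\xi\>=2\<\xi\cdot\nabla u,\xi\>\le2\|\xi\|\,\|\xi\|_{L^4}^2\le C\|\xi\|^{3/2}\|\nabla\xi\|^{3/2}\le\|\nabla\xi\|^2+C_*\|\xi\|^6.$$
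Setting $C_*=0$ for $d=2$, we obtain from \eqref{balance}, in both dimensions,
  \begin{equation}\label{energy}
  \frac{\d}{\d t}\|X\|^2\le-\nu\|\nabla X\|^2+C_*\|X\|^6,\qquad t<\tau.
  \end{equation}

\begin{theorem}[Blow-up probability]\label{thm-3D}
Given $\lambda,L>0$, there is a constant $K=K(\lambda,L)$ for which the following holds for every $\xi_0\in H$ with $\|\xi_0\|\le L$. If $K\le\kappa\le N^3/K$, then the solution of \eqref{3D} satisfies
  \begin{equation}\label{exp}
  \P\Big(\tau=\infty\mbox{ and }\|\xi_t\|\le2e^{-\lambda t}\|\xi_0\|\mbox{ for all }t\ge0\Big)\ge1-2^{-N^3/K}.
  \end{equation}
Moreover, for all $\kappa\ge K$, $N\ge1$ and $\alpha\in(0,1/2)$,
  \begin{equation}\label{poly}
  \P(\tau=\infty)\ge1-\frac{K\kappa}{N^3}\ge1-K\bigg(\frac{\kappa^{1-\alpha}}{N^\alpha}+\frac{\kappa^{9/20}}{N^{3/5}}+\frac{\kappa}{N^{2\alpha}}\bigg).
  \end{equation}
\end{theorem}

With $\lambda=1$, the last bound in \eqref{poly} is \cite[Theorem 2.4]{Luo}, with constants that depend only on $L$.

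\section{Preparations}\label{sec-prep}

We first bound the rate at which the noise removes energy from each mode, then the rate at which energy can enter the low modes. The two bounds are combined in Section \ref{subs-super}.

\subsection{Coercivity of the Stratonovich-It\^o corrector}

\begin{lemma}\label{lem-S}
There is $c_0=c_0(\gamma)\in(0,1)$ such that, for all $N\ge3$ and $v\in V$,
  $$\max_k\theta_k^2\le\frac1{c_0N^d},\qquad -\<Sv,v\>\ge c_0\kappa\|\nabla v\|^2\ge c_0\kappa\|v\|^2.$$
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_{k,l}\in[0,\pi]$ be the angle between $k$ and $l$. Since $\sum_i(a_{k,i}\cdot l)^2=|l|^2\sin^2\varphi$, the identities \eqref{A} and \eqref{squares} give
  \begin{equation}\label{S-Fourier}
  -\<Sv,v\>=C_d\kappa\sum_l4\pi^2|l|^2\sum_{k\ne-l}\theta_k^2\,\sin^2\varphi\;|\Pi_{k+l}v_l|^2.
  \end{equation}
Fix $l\in\Z^d_0$. As $v_l\cdot l=0$, we have $|v_l\cdot(k+l)|\le|v_l|\,|k|\sin\varphi$. If $k\cdot l\ge0$, then also $|k+l|\ge|k|$, and therefore
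  \begin{equation}\label{cos}
  |\Pi_{k+l}v_l|^2=|v_l|^2-\frac{|v_l\cdot(k+l)|^2}{|k+l|^2}\ge|v_l|^2\cos^2\varphi.
  \end{equation}

Let $B_l$ be the closed ball with center $N(l/|l|+a_{l,1})$ and radius $N/3$. The center has norm $\sqrt2N$, so $B_l$ lies in the annulus $\{N\le|k|\le2N\}$. Each $k\in B_l$ has components at least $2N/3$ along both $l/|l|$ and $a_{l,1}$, so that $\cos\varphi\ge1/3$ and $\sin\varphi\ge1/3$. The ball contains a cube of side $N/3$ parallel to the axes, hence at least $\lfloor N/3\rfloor^d\ge(N/6)^d$ lattice points.

The number of lattice points in the annulus is thus between $(N/6)^d$ and $(5N)^d$. Their weights $\theta_k^2$ add up to $1$, and the ratio of any two is at most $4^\gamma$. Consequently
  $$4^{-\gamma}(5N)^{-d}\le\theta_k^2\le4^\gamma(N/6)^{-d},\qquad N\le|k|\le2N.$$
Keeping only the terms $k\in B_l$ and using \eqref{cos}, we see that the inner sum in \eqref{S-Fourier} is at least $4^{-\gamma}30^{-d}3^{-4}|v_l|^2$. Both claims follow with $c_0=4^{-\gamma}30^{-3}3^{-4}$.
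\end{proof}

\subsection{Estimates on the low modes}

For $M\ge1$, let $P$ be the orthogonal projection onto the span of $\{\sigma_{l,j}:|l|\le M\}$. It maps real fields to real fields and commutes with $\Delta$ and $S$. Define $D\ge1$, which depends only on $M$ and $d$, by
  $$D^2=(d-1)\sum_{|l|\le M}4\pi^2|l|^2.$$

\begin{lemma}\label{lem-low}
For every $v\in V$,
  $$\|Pb(v)\|\le D\|v\|^2,\qquad\sum_{k,i}\|PA_{k,i}v\|^2\le D^2\|v\|^2.$$
\end{lemma}

\begin{proof}
For $f\in H_{\mathbb C}$ and $g\in V$, integration by parts yields
  \begin{equation}\label{test}
  |\<f\cdot\nabla g,\sigma_{l,j}\>|=2\pi\bigg|\int_{\T^d}(f\cdot l)(g\cdot a_{l,j})\,e_{-l}\,\d x\bigg|\le2\pi|l|\,\|f\|\,\|g\|.
  \end{equation}
Hence $\|P(f\cdot\nabla g)\|\le D\|f\|\,\|g\|$. This gives the first claim; for $d=3$, recall that $2\|u\|\le\|v\|$.

By \eqref{test}, the linear functional $f\mapsto\<f\cdot\nabla v,\sigma_{l,j}\>$ on $H_{\mathbb C}$ has norm at most $2\pi|l|\,\|v\|$. Evaluating it on the orthonormal basis $\{\sigma_{k,i}\}$, we get
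  $$\sum_{k,i}|\<A_{k,i}v,\sigma_{l,j}\>|^2\le4\pi^2|l|^2\|v\|^2.$$
Summation over $|l|\le M$ and $j$ gives the second claim.
\end{proof}

\subsection{The supermartingale estimate}\label{subs-super}

For a solution of \eqref{eq} with $\|X_0\|\le L$, define
  $$T=\inf\{t<\tau:\|X_t\|\ge2L\},\qquad\inf\emptyset=\infty.$$
By \eqref{alternative}, $T<\tau$ a.s. on $\{\tau<\infty\}$. In particular, $X_{t\wedge T}$ is defined for all $t\ge0$.

\begin{proposition}\label{prop}
Given $\nu,\lambda,L>0$, there is $K=K(\nu,\lambda,L)\ge1$ such that, if $K\le\kappa\le N^d/K$ and $0<\|X_0\|\le L$, then
  $$\P\Big(\sup_{t<T}e^{\lambda t}\|X_t\|\ge r\|X_0\|\Big)\le\Big(\frac2{r^2}\Big)^{N^d/K}\quad\mbox{for all }r>0.$$
\end{proposition}

\begin{proof}
Fix $M\ge1$ so large that
  $$\mu:=4\pi^2\nu M^2\ge16C_*L^4+4\lambda+2.$$
This determines $P$ and $D$. Put
  $$K=\max\bigg\{\frac{\mu+4L^2D^2}{c_0},\ \frac{8D^2}{c_0^2}\bigg\},\qquad q=\frac{N^d}K.$$
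By assumption $q\ge\kappa\ge K\ge8$. Thus $N^d\ge64$, and Lemma \ref{lem-S} applies. Let
  $$E=\|X\|^2,\qquad F=\|PX\|^2,\qquad G=E+F,$$
so that $E\le G\le2E$. We work up to time $T$, where $E\le4L^2$. An inequality between differentials means that it holds after integration over any time interval.

Since $\nu\|\nabla X\|^2\ge\mu(E-F)$, the energy inequality \eqref{energy} and the choice of $M$ give
  \begin{equation}\label{dE}
  \d E\le\big(\mu F-(4\lambda+2)E\big)\,\d t.
  \end{equation}

Next we apply $P$ to \eqref{eq}. By the finite dimensional It\^o formula and \eqref{cov},
  $$\d F=\Big(-2\nu\|\nabla PX\|^2+2\<SPX,PX\>-2\<Pb(X),PX\>+2Q\Big)\,\d t+\d m,$$
where
  $$Q=C_d\kappa\sum_{k,i}\theta_k^2\,\|PA_{k,i}X\|^2,\qquad \d m=2\sqrt{C_d\kappa}\,\sum_{k,i}\theta_k\<PA_{k,i}X,PX\>\,\d W^{k,i}_t.$$
The local martingale $m$ is real, because the terms with $k$ and $-k$ are conjugate. Lemmas \ref{lem-S} and \ref{lem-low}, together with $N^d=qK\ge8qD^2/c_0^2$, give
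  $$Q\le\frac{2\kappa D^2}{c_0N^d}\,E\le\frac{c_0\kappa}{4q}\,E.$$
It follows that $2Q\le E$, since $\kappa\le q$, and that
  \begin{equation}\label{bracket}
  \d[m]=8C_d\kappa\sum_{k,i}\theta_k^2\,|\<PA_{k,i}X,PX\>|^2\,\d t\le8QF\,\d t\le\frac{2c_0\kappa}q\,GF\,\d t.
  \end{equation}
The same lemmas give $2\<SPX,PX\>\le-2c_0\kappa F$ and
  $$2|\<Pb(X),PX\>|\le2DE\sqrt F\le E+D^2EF\le E+4L^2D^2F.$$
Therefore
  \begin{equation}\label{dF}
  \d F\le\big(2E+(4L^2D^2-2c_0\kappa)F\big)\,\d t+\d m.
  \end{equation}
Adding \eqref{dE} and \eqref{dF}, and using $\mu+4L^2D^2\le c_0\kappa$ and $G\le2E$, we obtain
  \begin{equation}\label{dG}
  \d G\le-(2\lambda G+c_0\kappa F)\,\d t+\d m.
  \end{equation}

The term $c_0\kappa F$ absorbs the It\^o correction of $G^q$. Indeed, by \eqref{bracket} and \eqref{dG},
  $$\aligned
  \d (G^q)&=qG^{q-1}\,\d G+\frac{q(q-1)}2\,G^{q-2}\,\d[m]\\
  &\le\Big(-2\lambda qG^q-q\,c_0\kappa\,G^{q-1}F+(q-1)\,c_0\kappa\,G^{q-1}F\Big)\,\d t+qG^{q-1}\,\d m\\
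  &\le-2\lambda qG^q\,\d t+qG^{q-1}\,\d m.
  \endaligned$$
Hence $Z_t=\big(e^{2\lambda(t\wedge T)}G_{t\wedge T}\big)^q$ is a continuous nonnegative local supermartingale, and so a supermartingale by Fatou's lemma. We have $Z_0\le(2\|X_0\|^2)^q$, and $Z_t\ge(e^{\lambda t}\|X_t\|)^{2q}$ for $t<T$. The claim follows from the maximal inequality $\P(\sup_tZ_t\ge z)\le Z_0/z$ with $z=(r\|X_0\|)^{2q}$.
\end{proof}

\section{Proof of Theorem \ref{thm-2D}}\label{sec-2D}

Take $K$ from Proposition \ref{prop}. If $u_0=0$, then $u\equiv0$ and $C=1$ will do. Otherwise, let
  $$C=\sup_{t\ge0}\frac{e^{\lambda t}\|u_t\|}{\|u_0\|}.$$
As $\|u_t\|$ is nonincreasing, $T=\infty$. Since $N^2/K\ge\max\{\kappa,p\}$, the proposition gives $\P(C\ge r)\le(2/r^2)^p$ for $r\ge\sqrt2$. Thus
  $$\E\, C^p\le2^{p/2}+\int_{\sqrt2}^\infty p\,r^{p-1}\,\frac{2^p}{r^{2p}}\,\d r=2^{1+p/2},$$
which proves the theorem. \qed

\section{Proof of Theorem \ref{thm-3D}}\label{sec-3D}

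Take $K$ from Proposition \ref{prop} with $\nu=1$. We may again assume $\xi_0\ne0$. If $K\le\kappa\le N^3/K$, then the proposition with $r=2$ shows that, with probability at least $1-2^{-N^3/K}$,
  $$\sup_{t<T}e^{\lambda t}\|\xi_t\|<2\|\xi_0\|\le2L.$$
On this event $T=\infty$, since otherwise $\sup_{t<T}\|\xi_t\|=2L$ by continuity. Then $\tau=\infty$ by \eqref{alternative}, and \eqref{exp} follows.

The first inequality in \eqref{poly} is trivial if $\kappa>N^3/K$. If $K\le\kappa\le N^3/K$, it follows from \eqref{exp}, because $2^{-N^3/K}\le K/N^3\le K\kappa/N^3$. The second inequality holds because $N^{-3}\le N^{-2\alpha}$. \qed

\end{document}
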